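\documentclass{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Carr-Penrose Model]{A short proof of global asymptotic stability for the diffusive Carr-Penrose Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon and Dabkowski proved that solutions of the diffusive Carr-Penrose model with compactly supported initial data approach the exponential self-similar solution at large time, and that their rate of coarsening tends to $1$. This paper gives a short self-contained proof of their theorem. The model is rewritten as a Brownian motion absorbed at a convex boundary, and both limits are deduced from one asymptotic formula for the flux through the boundary. That formula follows from a classical Volterra equation by dominated convergence.
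\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a new proof of the selection principle for the diffusive Carr-Penrose (CP) model. The model is due to Conlon, Dabkowski and Wu \cite{cdw}. For a fixed $\ve>0$, its unknowns are a density $c_\ve(x,t)\ge0$ and a parameter $\La_\ve(t)>0$ which satisfy
\begin{align}
\frac{\pa c_\ve(x,t)}{\pa t} \ &= \ \frac{\pa}{\pa x}\left\{\left[1-\frac{x}{\La_\ve(t)}\right]c_\ve(x,t)\right\}+\frac{\ve}{2}\frac{\pa^2 c_\ve(x,t)}{\pa x^2}, \quad x>0, \label{A1}\\
\int_0^\infty x c_\ve(x,t) \ dx \ &= \ 1, \label{B1}
\end{align}
together with the Dirichlet condition $c_\ve(0,t)=0, \ t>0$. Integrating (\ref{A1}) against $x$ and against $1$ gives
\be \label{C1}
\frac{1}{\La_\ve(t)} \ = \ \int_0^\infty c_\ve(x,t) \ dx \ , \qquad
\frac{d}{dt}\frac{1}{\La_\ve(t)} \ = \ -\frac{\ve}{2}\frac{\pa c_\ve(0,t)}{\pa x} \ .
\ee
Thus if $X_{\ve,t}$ is the random variable whose probability density function (pdf) is proportional to $c_\ve(\cdot,t)$, its mean is $\langle X_{\ve,t}\rangle=\La_\ve(t)$. The derivative of the mean is called the rate of coarsening.

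The case $\ve=0$ was proposed by Carr and Penrose \cite{cp} as a linear version of the Lifschitz-Slyozov-Wagner (LSW) model \cite{ls,w}. It has a self-similar solution for each rate of coarsening $\beta>0$, and which of these, if any, attracts a given solution depends on the initial data near the end of its support. For $\beta=1$ the profile is exponential. In the LSW setting it has been argued \cite{meer,rz,vel} that diffusion selects the value $\beta=1$. Smereka \cite{sm} proved such a selection principle for a discrete CP model, and in \cite{cdw} one was proved for an inviscid approximation to (\ref{A1}), (\ref{B1}). For the diffusive model itself the result is due to Conlon and Dabkowski \cite[Theorem 1.1]{cd2}:

\begin{theorem}
Let $\ve>0$, and let $c_\ve$ solve (\ref{A1}), (\ref{B1}) with zero Dirichlet condition and with non-negative, integrable, compactly supported initial data. If $\mathcal{X}$ denotes the exponential variable of mean $1$, then
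\be \label{D1}
\frac{X_{\ve,t}}{\langle X_{\ve,t}\rangle} \xrightarrow{D} \mathcal{X} \ \ \text{as } t\ra\infty \ , \qquad
\lim_{t\ra\infty}\frac{d}{dt}\langle X_{\ve,t}\rangle \ = \ 1 \ .
\ee
\end{theorem}

Here $\xrightarrow{D}$ is convergence in distribution. Our argument gives slightly more, namely convergence of the pdf in $L^1$.

As in \cite{cdw,cd2}, we take the solution as given. This means that $\La_\ve(\cdot)$ is continuous and positive on $[0,\infty)$, that $c_\ve$ is obtained from its initial data by the Dirichlet Green's function of the linear equation (\ref{A1}), and that (\ref{B1}) holds. From linear parabolic theory \cite{fr} we use only the standard qualitative properties of such a function. For $t>0$ it is a classical solution, positive for $x>0$, with $c_\ve$ and $\pa c_\ve/\pa x$ continuous up to $x=0$. It decays rapidly as $x\ra\infty$, along with the derivatives in (\ref{A1}), locally uniformly in $t$.

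The proof of Theorem 1.1 in \cite{cd2}, which is the only earlier one we know of, estimates the ratio of the Dirichlet Green's function to the whole line Green's function across the boundary layer at $x=0$. It relies on the log concavity theorem and the derivative bounds of the companion paper \cite{cd1}, on upper and lower bounds for the rate of coarsening, and on a stochastic control problem. A further small diffusion analysis is then needed for the second limit in (\ref{D1}).

We keep from \cite{cdw,cd2} the idea of comparing with a whole line solution, but use none of their estimates. The comparison is made for just one function of time, the flux through the boundary. In $\S2$ we transform the model into a Brownian motion absorbed at a convex curve, and show that the curve escapes to infinity in finite Brownian time. In $\S3$ we record some properties of the Gaussian tail which the curve therefore enters. In $\S4$ we prove that the flux is asymptotic to the value of the whole line solution at the boundary. Both limits in (\ref{D1}) are derived from this in $\S5$.

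The method of $\S4$ comes from the theory of first passage times. The integral equations of Lemma 4.1 are classical: the first goes back to Fortet \cite{fo}, and for the second see Ferebee \cite{fe}, Buonocore, Nobile and Ricciardi \cite{bnr} and Peskir \cite{pe}. Proposition 4.1 is an instance of the \emph{tangent approximation} \cite{st,fe,le}. We prove both directly. The observation which makes the proof short is that, for the CP boundary, the tangent approximation needs only the elementary moment bounds of Lemma 2.1.

\section{Relation to Brownian motion with a moving boundary}
Replacing $c_\ve(x,t)$ by $\ve^2c_\ve(\ve x,\ve t)$ and $\La_\ve(t)$ by $\La_\ve(\ve t)/\ve$ preserves (\ref{B1}) and (\ref{D1}), and changes $\ve$ to $1$ in (\ref{A1}). We therefore set $\ve=1$ and drop the subscript. Let $c(\cdot,0)$ be supported in $[0,y_\infty]$. The letters $C,\ga$ denote positive constants, which may depend on the solution and may change from line to line.

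We remove the drift from (\ref{A1}) by following the characteristics of the $\ve=0$ equation, as in \cite{cp} and \cite[$\S2$]{cdw}. Set
\be \label{A2}
m(t) \ = \ \exp\left[\int_0^t\frac{ds}{\La(s)}\right] \ , \qquad z(t) \ = \ \int_0^t\frac{ds}{m(s)} \ .
\ee
The map $t\ra z(t)$ is an increasing diffeomorphism of $[0,\infty)$ onto an interval $[0,z_\infty)$, so we may use $z$ as the time variable. For $z=z(t)$ define
\be \label{B2}
M(z)=\frac{1}{m(t)} \ , \quad N(z)=\frac{1}{\La(t)} \ , \quad u(y,z)=m(t)\,c\big(m(t)(y-z),t\big) \ \text{ if } y>z,
\ee
and let $u(y,z)=0$ if $y\le z$. By the chain rule (\ref{A1}) becomes
\be \label{C2}
\frac{\pa u(y,z)}{\pa z}=\frac{M(z)}{2}\frac{\pa^2u(y,z)}{\pa y^2} \ \text{ for } y>z, \qquad u(z,z)=0, \qquad u(\cdot,0)=c(\cdot,0).
\ee
From (\ref{B1}), (\ref{C1}) we see that $N$ and $M$ are moments of $u$,
\be \label{D2}
N(z) \ = \ \int_z^\infty u(y,z) \ dy \ , \qquad M(z) \ = \ \int_z^\infty (y-z)u(y,z) \ dy \ .
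\ee
Since $dz/dt=M(z)$, equations (\ref{C1}), (\ref{A2}) also give
\be \label{E2}
M'=-N, \qquad N'=-f, \qquad \text{where } \ f(z)=\frac{M(z)}{2}\,\pa_yu(z+,z)\ge0 \ .
\ee
Hence $M,N$ are positive and non-increasing, with $M(0)=1$. The \emph{flux} $f$ is continuous on $(0,z_\infty)$ and has integral at most $N(0)$. The rate of coarsening is
\be \label{F2}
\frac{d\La(t)}{dt} \ = \ \frac{M(z)f(z)}{N(z)^2} \ .
\ee

Next let
\be \label{G2}
\tau(z) \ = \ \int_0^zM(w) \ dw \ , \qquad G(y,s) \ = \ \frac{1}{\sqrt{2\pi s}}\exp\left[-\frac{y^2}{2s}\right] \ .
\ee
In the time $\tau$, equation (\ref{C2}) is the heat equation to the right of a convex $C^2$ curve. Its solution on the whole line, with the same initial data, is
\be \label{H2}
U(y,z) \ = \ \int_0^{y_\infty}G(y-y',\tau(z))\,c(y',0) \ dy' \ .
\ee
For $0<w<z$ we shall always write
\be \label{I2}
\ell=z-w, \qquad r=\tau(z)-\tau(w), \qquad \text{so that } \ M(z)\ell \ \le \ r \ \le \ M(w)\ell \ .
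\ee

Let $B(\cdot)$ be Brownian motion started from the finite measure $c(y,0)\,dy$, and absorb it at the first $w$ for which $B(\tau(w))=w$. Then $U(\cdot,z)$ is the density of $B(\tau(z))$, and $u(\cdot,z)$ is the part of this density due to paths not yet absorbed. By (\ref{D2}), (\ref{E2}) the point of absorption has density $f$. The strong Markov property at absorption therefore yields Duhamel's formula
\be \label{J2}
u(y,z) \ = \ U(y,z)-\int_0^zG(y-w,r)f(w) \ dw \ , \qquad y\in\R, \ \ 0<z<z_\infty \ .
\ee
This holds for every $y$ because both sides are continuous in $y$. For the integral, continuity follows by dominated convergence, since $w\ra f(w)/\sqrt{r}$ is integrable by (\ref{I2}). In particular $u\le U$.

\begin{lem}
One has $z_\infty=\infty$, and for all $z\ge0$,
\be \label{K2}
M(z)+N(z) \ \le \ Ce^{-z/2} \ , \qquad N(z)^2 \ \le \ CM(z) \ .
\ee
In particular $\tau_\infty=\lim_{z\ra\infty}\tau(z)$ is finite.
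\end{lem}
\begin{proof}
Suppose $z_\infty<\infty$. For $0<z<z_\infty$ the integral $\int_{z_\infty}^\infty(y-z_\infty)u(y,z)\,dy$ is positive, and by (\ref{D2}) it is at most $M(z)$. It is non-decreasing in $z$, since by (\ref{C2}) its derivative is $M(z)u(z_\infty,z)/2$. Hence $\inf M>0$. But then $z_\infty=\int_0^\infty M(z(t))\,dt=\infty$, a contradiction.

Since $M\le1$ we have $\tau(z)\le z$. From (\ref{D2}) and the inequalities $u\le U$, $1+x\le e^x$, it follows that
\[
M(z)+N(z) \ \le \ \int_{-\infty}^\infty e^{y-z}U(y,z) \ dy \ \le \ N(0)e^{y_\infty+\tau(z)/2-z} \ \le \ Ce^{-z/2} \ .
\]
If $z\ge1$ then $u\le U\le N(0)/\sqrt{2\pi\tau(1)}$. Splitting the first integral in (\ref{D2}) at $y=z+h$, we obtain $N(z)\le Ch+M(z)/h$ for all $h>0$. The choice $h=\sqrt{M(z)}$ gives the second inequality of (\ref{K2}). If $z\le1$ it holds because $N(z)^2/M(z)\le N(0)^2/M(1)$.
\end{proof}

\begin{rem}
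In the notation of \cite{cd2} one has $z=m_{2,A}/m_{1,A}$ and $\tau=\sigma_A^2/m_{1,A}^2$. The statements $z_\infty=\infty$ and $\tau_\infty<\infty$ are part of Lemma 4.1 of that paper, whose proof uses the log concavity theorem of \cite{cd1}.
\end{rem}

\section{The whole line solution}
Let $\phi(z)=U(z,z)$ be the value of the whole line solution at the boundary. We write $F_1\sim F_2$ if $F_1(z)/F_2(z)\ra1$ as $z\ra\infty$.

\begin{lem}
For $z\ge y_\infty$ and $h\ge0$ one has
\be \label{A3}
\phi(z) \ \ge \ N(0)G(z,\tau(z)) \ , \qquad U(z+h,z) \ \le \ \phi(z)\exp\left[-\frac{(z-y_\infty)h}{\tau_\infty}\right] \ .
\ee
Furthermore,
\be \label{B3}
\phi'(z) \ \sim \ \pa_yU(z,z) \ \sim \ -\frac{z\phi(z)}{\tau_\infty} \ .
\ee
\end{lem}
\begin{proof}
In (\ref{H2}) we have $0\le z-y_\infty\le z-y'\le z$. The first inequality of (\ref{A3}) is then immediate, and the second follows from $G(y+h,s)\le G(y,s)e^{-yh/s}$. Next we differentiate (\ref{H2}), using $\pa_yG=-(y/s)G$ and $\pa_y^2G=(y^2/s^2-1/s)G$. Since $\tau(z)\ra\tau_\infty$, this gives $\pa_yU(z,z)\sim-z\phi(z)/\tau_\infty$ and $\pa_y^2U(z,z)=O(z^2\phi(z))$. Finally $\phi'(z)=\pa_yU(z,z)+M(z)\pa_y^2U(z,z)/2$, and $z^2M(z)\ra0$ by (\ref{K2}).
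\end{proof}

\section{The half line solution}
Our goal here is to show that $f\sim\phi$. We begin by evaluating (\ref{J2}) and its symmetric derivative at the boundary.

\begin{lem}
For $z>0$ one has, with the notation (\ref{I2}),
\begin{align}
\phi(z) \ &= \ \int_0^zG(\ell,r)f(w) \ dw \ , \label{A4}\\
f(z) \ &= \ M(z)\,\pa_yU(z,z)+\int_0^z\frac{M(z)\ell}{r}\,G(\ell,r)f(w) \ dw \ . \label{B4}
\end{align}
\end{lem}
\begin{proof}
Setting $y=z$ in (\ref{J2}) gives (\ref{A4}). Now set $y=z\pm h$ with $0<h\le1$ and subtract. Since $u(z-h,z)=0$ and $G(\ell\pm h,r)=G(\ell,r)e^{\mp h\ell/r-h^2/2r}$, we obtain
\begin{multline*}
\frac{u(z+h,z)}{2h} \ = \ \frac{U(z+h,z)-U(z-h,z)}{2h} \\
+\int_0^ze^{-h^2/2r}\,\frac{\sinh(h\ell/r)}{h}\,G(\ell,r)f(w) \ dw \ .
\end{multline*}
As $h\ra0$ the left side tends to $f(z)/M(z)$, by (\ref{E2}). The factor multiplying $G(\ell,r)f(w)$ tends to $\ell/r$, and by (\ref{I2}) it lies between $0$ and $\sinh(1/M(z))$. In view of (\ref{A4}) dominated convergence applies, and (\ref{B4}) follows.
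\end{proof}

By (\ref{I2}), the weight $M(z)\ell/r$ in (\ref{B4}) lies between $M(z)/M(w)$ and $1$. We show next that those $w$ for which $M(z)/M(w)$ is not close to $1$ contribute negligibly to (\ref{A4}).

\begin{lem}
Assume $0<\theta<1$, and let $E_z=\{w\in(0,z): \ M(z)\le\theta M(w)\}$. Then
\be \label{C4}
\lim_{z\ra\infty}\frac{1}{\phi(z)}\int_{E_z}G(\ell,r)f(w) \ dw \ = \ 0 \ .
\ee
\end{lem}
\begin{proof}
Constants in this proof may depend on $\theta$. Let $R(w,z)=G(\ell,r)/G(z,\tau(z))$. We shall show that $R(w,z)\ra0$ as $z\ra\infty$ for each $w>0$, and that $R$ is bounded on the set $\{(w,z): \ w\in E_z\}$. Since $f$ is integrable on $(0,\infty)$, the limit (\ref{C4}) then follows from the first inequality of (\ref{A3}) and dominated convergence.

We have $z=w+\ell$ and $\tau(z)=\tau(w)+r\le\tau_\infty$, so the Schwarz inequality gives
\[
\frac{z^2}{\tau(z)} \ \le \ \frac{w^2}{\tau(w)/2}+\frac{\ell^2}{r+\tau(w)/2} \ \le \ \frac{2w^2}{\tau(w)}+\left[1-\frac{\tau(w)}{2\tau_\infty}\right]\frac{\ell^2}{r} \ .
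\]
Hence
\be \label{D4}
R(w,z) \ \le \ \sqrt{\frac{\tau_\infty}{r}}\,\exp\left[\frac{w^2}{\tau(w)}-\frac{\tau(w)}{4\tau_\infty}\,\frac{\ell^2}{r}\right] \ .
\ee
If $w>0$ is fixed and $z\ra\infty$, then $\ell\ra\infty$ and $r\ra\tau_\infty-\tau(w)>0$. Thus $R(w,z)\ra0$.

Suppose now that $w\in E_z$. Since $M'=-N$ and $N$ is non-increasing,
\begin{align*}
(1-\theta)M(w) \ &\le \ \int_w^zN(w') \ dw' \ \le \ N(w)\ell \ , \\
(1-\theta^2)M(w)^2 \ &\le \ 2\int_w^zN(w')M(w') \ dw' \ \le \ 2N(w)r \ .
\end{align*}
The first line and (\ref{I2}) imply that $\ell^2/r\ge\ell/M(w)\ge(1-\theta)/N(w)$. The second line and (\ref{K2}) imply that $r\ge\ga N(w)^3$. Substituting these in (\ref{D4}), we obtain
\be \label{E4}
R(w,z) \ \le \ \frac{C}{N(w)^{3/2}}\exp\left[\frac{w^2}{\tau(w)}-\frac{\ga\,\tau(w)}{N(w)}\right] \ .
\ee
The right side does not involve $z$. It is bounded for $w\le1$, where $N(w)\ge N(1)$ and $\tau(w)\ge M(1)w$. For $w\ge1$ we have $\tau(w)\ge\tau(1)$, and $w\le2\log[C/N(w)]$ by (\ref{K2}). The right side of (\ref{E4}) is then at most $Cn^{-3/2}\exp[C\log^2(C/n)-\ga/n]$ with $n=N(w)$, and this is bounded for $0<n\le N(0)$.
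\end{proof}

\begin{proposition}
The flux satisfies $f\sim\phi$.
\end{proposition}
\begin{proof}
By (\ref{K2}) and (\ref{B3}), the first term on the right side of (\ref{B4}) is $o(\phi(z))$. The weight $M(z)\ell/r$ in the integral lies in $[0,1]$, and exceeds $\theta$ if $w\notin E_z$. We conclude from (\ref{A4}), (\ref{C4}) that
\[
\theta \ \le \ \liminf_{z\ra\infty}\frac{f(z)}{\phi(z)} \ \le \ \limsup_{z\ra\infty}\frac{f(z)}{\phi(z)} \ \le \ 1 \ .
\]
The result follows on letting $\theta\ra1$.
\end{proof}

\section{Convergence to the exponential variable}
It remains to integrate the relation $f\sim\phi$ twice.

\begin{proof}[Proof of Theorem 1.1]
By Lemma 2.1, $z\ra\infty$ as $t\ra\infty$, and $M,N$ tend to $0$. So do $\phi(z)/z$ and $\phi(z)/z^2$, since $\phi$ is bounded for $z\ge1$. From (\ref{B3}) we have
\[
\frac{d}{dz}\frac{\phi(z)}{z} \ \sim \ -\frac{\phi(z)}{\tau_\infty} \ , \qquad \frac{d}{dz}\frac{\phi(z)}{z^2} \ \sim \ -\frac{\phi(z)}{\tau_\infty z} \ .
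\]
Now $N'=-f\sim-\phi$ by Proposition 4.1, and $M'=-N$. Two applications of l'H\^opital's rule therefore give
\be \label{A5}
N(z) \ \sim \ \frac{\tau_\infty\phi(z)}{z} \ , \qquad M(z) \ \sim \ \frac{\tau_\infty^2\phi(z)}{z^2} \ .
\ee
Hence $Mf/N^2\ra1$. By (\ref{F2}) this is the second limit in (\ref{D1}).

Let $\rho_t$ be the pdf of $X_t/\langle X_t\rangle$. For $z\ge y_\infty$ and $\xi>0$, we have from (\ref{B2}), the inequality $u\le U$ and (\ref{A3}) that
\[
\rho_t(\xi) \ = \ \frac{M(z)}{N(z)^2}\,u\left(z+\frac{M(z)}{N(z)}\xi, \ z\right) \ \le \ a(z)e^{-b(z)\xi} \ ,
\]
where
\[
a(z) \ = \ \frac{M(z)\phi(z)}{N(z)^2} \ , \qquad b(z) \ = \ \frac{(z-y_\infty)M(z)}{\tau_\infty N(z)} \ .
\]
By (\ref{A5}), both $a(z)$ and $b(z)$ tend to $1$. Since $\rho_t(\xi)$ and $e^{-\xi}$ both have integral $1$, it follows that
\begin{multline*}
\int_0^\infty\big|\rho_t(\xi)-e^{-\xi}\big| \ d\xi \ = \ 2\int_0^\infty\big[\rho_t(\xi)-e^{-\xi}\big]_+ \ d\xi \\
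\le \ 2\int_0^\infty\big|a(z)e^{-b(z)\xi}-e^{-\xi}\big| \ d\xi \ \ra \ 0 \quad \text{as } t\ra\infty \ .
\end{multline*}
This implies the first limit in (\ref{D1}).
\end{proof}

\end{document}
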